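\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{Rq}{Remark}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\g{\mathfrak{g}}
\def\su{\mathfrak{su}(3)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{An elementary proof that the hair map is not injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The hair map $H$ sends the rational form of the Kontsevich integral of a
  knot to the usual one. Patureau-Mirand deduced from Vogel's zero divisor
  that $H$ has a kernel in loop degree seventeen. We give a short proof of
  non injectivity which needs neither Vogel's algebra nor Lie superalgebras.
  It rests on an identity for diagrams with the symmetries of a curvature
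  tensor, and on a computation with $3\times3$ matrices. It produces an
  explicit element of the kernel in every loop degree $n\geq9$.
\end{abstract}

\maketitle

\section*{Introduction}
The Kontsevich integral of a knot is a series of uni-trivalent diagrams (see
\cite{BN}). After a conjecture of Rozansky \cite{Roz}, Kricker \cite{Kr} and
Garoufalidis and Kricker \cite{GaKr} lifted it to a series $Z^{rat}$ of
trivalent diagrams with beads. One goes back from the lift to the integral by
the hair map $H$, which was conjectured to be injective (\cite[Conjecture
3.22 of the arXiv version]{Oht}). Patureau-Mirand \cite{PM} disproved this
with an element of loop degree seventeen. His argument is brief, but it
depends on Vogel's theorem \cite[Section 8]{Vo} that the element $t$ of the
algebra $\Lambda$ is a zero divisor. That theorem requires an element of
degree fifteen of $\Lambda$, which is invisible to the simple Lie algebras
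and is detected by the superalgebras $\mathfrak{D}_{2,1,\alpha}$. We know of
no other proof that $H$ has a kernel.

Theorem \ref{T:main} gives a counterexample in each loop degree $n\geq9$, with
a proof that starts from the definitions. We build a diagram with two legs
which vanishes as soon as two hairs are put on one of these legs. We then close
it up, and the value of the result in $\su\oplus\su$ is, up to sign, a sum of
squares. Two ideas come from \cite{PM}: to use a bead whose expansion contains
only forbidden numbers of hairs, and to separate the terms of this bead by a
divisibility property.

\section{The hair map}
\subsection{Diagrams with legs}
A diagram is a finite graph whose vertices are univalent (the legs) or
trivalent, with a cyclic order at each trivalent vertex. We take rational
combinations of diagrams modulo the relations (AS) and (IHX). A leg either
has a label or is a \emph{hair}, and hairs are not distinguished from one
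another. Series are allowed if they have finitely many terms with any given
number of vertices. The space of such series in which all legs are hairs is
$\hat\B(*)$.

We write diagrams as formulas, in the usual way. Let $u,v,\ldots$ be diagrams
with a chosen leg, the root. Gluing the roots of $u$ and $v$ gives
$\langle u,v\rangle$. Joining them to a new root at a trivalent vertex gives
$[u,v]$, and (AS) and (IHX) make this a Lie bracket. Gluing $u_1,\ldots,u_n$ to
the legs of a diagram $T$ gives $T(u_1,\ldots,u_n)$. The letters $x$, $y$ and
$X$ denote a single edge going from the root to a leg labelled $x$, to a leg
labelled $y$ and to a hair, respectively. A symbol $e_p$ which occurs twice
denotes an edge joining the two places where it occurs.

If $T$ has exactly $n$ legs, hairs included, then
\begin{equation}\label{E:inv}
  \sum_{m=1}^n T(u_1,\ldots,[z,u_m],\ldots,u_n)=0 .
\end{equation}
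To see this standard fact, attach $z$ to each half-edge of $T$ in turn,
orienting the new vertex in the same way as seen from the vertex of that
half-edge, and add the results. The two terms on an edge cancel by (AS), so the
sum is zero. The three terms at a trivalent vertex cancel by (IHX), so only the
terms at the legs remain.

\subsection{Diagrams with beads}
Let $R=\QQ[b,b^{-1}]$. The space $\A^R(\emptyset)$ is spanned by the trivalent
diagrams whose oriented edges carry elements of $R$, the beads. The relations
are the following (see \cite{GaKr,PM}):
\begin{itemize}
\item (AS), and (IHX) at an edge with bead $1$;
\item linearity in each bead, and $b\mapsto b^{-1}$ when an edge is reversed;
\item (PUSH): one may multiply by $b$ the beads of the three edges leaving a
  vertex.
\end{itemize}
This space is graded by the loop degree, which is the first Betti number. In a
formula, an edge with bead $f$ is written with $e_p$ at one end and $fe_p$ at
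the other.

Let $\g$ be a real Lie algebra of finite dimension with an invariant Euclidean
product, and let $\beta$ be an isometric automorphism of $\g$. Read the
formula of a diagram in $\g$, replacing $b$ by $\beta$ and summing each $e_p$
over an orthonormal basis. In other words, put the tensor
$\langle[\,\cdot\,,\cdot\,],\cdot\,\rangle$ at the vertices and contract along
the edges. This respects (AS) and (IHX) as usual, reversal because
$\beta^*=\beta^{-1}$, and (PUSH) because $\beta$ preserves the tensor. So we get
a $\QQ$--linear map
$$W_{\g,\beta}\colon\A^R(\emptyset)\longrightarrow\RR .$$
For inner automorphisms these are the weight systems of Garoufalidis \cite{Ga}.

\subsection{From beads to hair}
Let $D$ be the operation $u\mapsto[X,u]$, which puts one hair on an edge. The
hair map $H\colon\A^R(\emptyset)\to\hat\B(*)$ substitutes $\exp(D)$ for $b$ in
every bead \cite{GaKr}.

\section{A diagram killed by two hairs}
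Call \emph{tuft} a series of rooted diagrams in which every leg but the root
is a hair. For example, $X$ is a tuft. A commutation property close to the next
lemma is used in \cite[Section 3.2]{Ku}.

\begin{lemm}\label{L:comm}
  Any two tufts $h$ and $k$ satisfy $[h,k]=0$.
\end{lemm}
\begin{proof}
  By \eqref{E:inv}, $[h,k]$ is the sum of the ways of replacing one hair $X$
  of $k$ by $[h,X]$. So it is enough to show that $[X,h]=0$. For the same
  reason, $[X,h]$ is the sum of the ways of replacing one hair of $h$ by
  $[X,X]$, and $[X,X]=0$ by (AS).
\end{proof}

Consider the theta graph with two legs on each of two of its edges:
$$T(u,v,w,z)=\big\langle\,[[u,e_p],[v,e_q]]\,,\,[[w,e_p],[z,e_q]]\,\big\rangle .$$
Let $S(uw|vz)$ be its average over the eight permutations of the arguments
which preserve the partition $\{\{u,w\},\{v,z\}\}$, and put
$$L(u,v,w,z)=S(uw|vz)-S(uz|vw).$$
Expanding both sides shows that $L$ has the symmetries of a curvature tensor:
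\begin{gather}
  L(u,v,w,z)=-L(v,u,w,z)=-L(u,v,z,w),\label{E:anti}\\
  L(u,v,w,z)-L(u,z,w,v)=L(u,w,v,z).\label{E:bianchi}
\end{gather}

\begin{prop}\label{P:kill}
  For all tufts $h$ and $k$, one has $L(h,k,D^2x,y)=0$.
\end{prop}
\begin{proof}
  Let $l$ be a third tuft. Apply \eqref{E:inv} to $L(h,k,l,y)$ with $z=x$.
  Using \eqref{E:anti}, we get
  $$L(h,k,l,[x,y])=-L(k,[h,x],l,y)+L(h,[k,x],l,y)+L(h,k,[l,x],y).$$
  Now exchange $x$ and $y$. In each term on the right, the two other arguments
  are tufts. So, by \eqref{E:inv} and Lemma \ref{L:comm}, the bracket with a
  tuft can be moved from $y$ back to $x$ at the cost of a sign:
  $$-L(h,k,l,[x,y])=L(k,y,l,[h,x])-L(h,y,l,[k,x])-L(h,k,y,[l,x]).$$
  Add the two equalities and use \eqref{E:anti} and \eqref{E:bianchi}:
  \begin{equation}\label{E:key}
    2L(h,k,[l,x],y)=L(k,l,[h,x],y)+L(l,h,[k,x],y).
  \end{equation}
  For $h=l=X$ this reads $3L(X,k,Dx,y)=0$, for every tuft $k$. Next take $l=X$
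  in \eqref{E:key} and replace $x$ by $Dx$. Since $[h,X]=[k,X]=0$, we obtain
  $$2L(h,k,D^2x,y)=L(k,X,D[h,x],y)+L(X,h,D[k,x],y),$$
  and we have just seen that both terms on the right are zero.
\end{proof}

\section{Explicit elements of the kernel}
Let $Y=[e_p,b^2e_p]$ and $Z=[e_p,b^4e_p]$. Each is a loop with one bead, joined
to the root by an edge. Put $\Omega(x,y)=L(Y,Z,x,y)$ and
$$\kappa_9=\Omega\big((b-2+b^{-1})e_p,e_q\big)\;\Omega(e_p,e_q)
\ \in\A^R(\emptyset).$$
Thus $\kappa_9$ has the following shape:
\begin{center}
\begin{tikzpicture}[scale=.75]
  \foreach \s in {-1,1}{
    \draw (1.6*\s,-.9) rectangle (2.6*\s,.9);
    \node at (2.1*\s,0) {$L$};
    \draw (2.6*\s,.55) -- (3.3*\s,.55);
    \draw (2.6*\s,-.55) -- (3.3*\s,-.55);
    \draw (3.65*\s,.55) circle (.35);
    \draw (3.65*\s,-.55) circle (.35);
    \fill (4*\s,.55) circle (.08);
    \fill (4*\s,-.55) circle (.08);
    \node at (4.5*\s,.6) {$b^2$};
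    \node at (4.5*\s,-.5) {$b^4$};
  }
  \draw (-1.6,.55) -- (1.6,.55);
  \draw (-1.6,-.55) -- (1.6,-.55);
  \fill (0,.55) circle (.08);
  \node at (0,1) {$b-2+b^{-1}$};
\end{tikzpicture}
\end{center}
Its terms are connected and have sixteen vertices, so its loop degree is nine.
For $n>9$, define $\kappa_n$ by inserting $n-9$ bubbles
$u\mapsto[e_m,[u,e_m]]$ in the edge $e_q$. Its loop degree is $n$.

\begin{theo}\label{T:main}
  For every $n\geq9$, the element $\kappa_n$ of $\A^R(\emptyset)$ is not zero
  and $H(\kappa_n)=0$. In particular, the hair map is not injective.
\end{theo}
\begin{proof}
  The hair map turns $Y$ and $Z$ into tufts, and it turns $b-2+b^{-1}$ into
  $D^2(1+D^2/12+\cdots)$. So $H(\kappa_n)=0$ by Proposition \ref{P:kill}.

  To show that $\kappa_n\neq0$, give $\su$ the product
  $\langle u,v\rangle=-\tr(uv)$ and take
  $$\g=\su\oplus\su,\qquad\beta(u,v)=(gvg^{-1},u),\qquad
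  g=\diag(1,-1,e^{i\pi/4}).$$
  Then $\beta$ exchanges the two summands, and $\beta^2$ is conjugation by $g$
  on each of them. The diagrams in $\Omega$ are connected and their beads are
  powers of $b^2$. Hence the value of $\Omega$ is a bilinear form
  $\omega\oplus\omega$, where $\omega$ is computed in $\su$ with $b^2$ acting
  by conjugation by $g$. The terms of $\kappa_9$ with bead $b^{\pm1}$ contribute
  nothing, because $\beta^{\pm1}$ exchanges the summands. Therefore
  $$W_{\g,\beta}(\kappa_9)=-4\sum_{p,q}\omega(e_p,e_q)^2 ,$$
  where from now on $(e_p)$ is an orthonormal basis of $\su$. For any
  $3\times3$ matrix $M$ one has $\sum_pe_pMe_p=\frac13M-\tr(M)I$. It follows
  that a bubble acts as multiplication by $6$, so
  $W_{\g,\beta}(\kappa_n)=6^{n-9}\,W_{\g,\beta}(\kappa_9)$. It remains to check
  that $\omega\neq0$.

  The same matrix identity gives
  $\sum_p[e_p,ae_pa^{-1}]=\tr(a^{-1})a-\tr(a)a^{-1}$ for unitary $a$. Taking
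  $a=g$ and $a=g^2$, we find the values of $Y$ and $Z$ in $\su$:
  $$Y=-i\sqrt2\,\diag(1,-1,0),\qquad Z=-2i\,\diag(1,1,-2).$$
  Let $E_\alpha$ run over the six off-diagonal matrix units, and write
  $[u,E_\alpha]=i\alpha(u)E_\alpha$ for diagonal $u\in\su$. The number
  $T(u,v,w,z)$ is the Hilbert--Schmidt product of the bilinear maps
  $[[u,\cdot\,],[v,\cdot\,]]$ and $[[w,\cdot\,],[z,\cdot\,]]$. We may compute it
  in a unitary basis of the complexification of $\su$, made of the $E_\alpha$
  and two diagonal matrices. For diagonal arguments this gives
  $$T(u,v,w,z)=\sum_{\alpha,\gamma}\big\|[E_\alpha,E_\gamma]\big\|^2\,
  \alpha(u)\alpha(w)\,\gamma(v)\gamma(z).$$
  This expression already has the eight symmetries, so it equals $S(uw|vz)$.
  Thus
  $$\omega(Y,Z)=L(Y,Z,Y,Z)=\frac12\sum_{\alpha,\gamma}
  \big\|[E_\alpha,E_\gamma]\big\|^2
  \big(\alpha(Y)\gamma(Z)-\alpha(Z)\gamma(Y)\big)^2 .$$
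  For $E_\alpha=E_{12}$ and $E_\gamma=E_{23}$, we have
  $[E_\alpha,E_\gamma]=E_{13}$, $\alpha(Z)=0$ and
  $\alpha(Y)\gamma(Z)=12\sqrt2$. So $\omega(Y,Z)>0$.
\end{proof}

\begin{Rq}
  The exchange of the two summands kills the diagrams in which the beads
  multiply to an odd power of $b$ around some cycle. It plays here the part of
  the bead degree of \cite{PM}, and it is akin to the lift to double covers of
  \cite{GaKr2}. An inner automorphism would not do, since its weight system
  vanishes on the kernel of $H$ (see \cite{Ga}).
\end{Rq}

\begin{Rq}
  The element $\kappa_{17}$ has the same loop degree as the counterexample of
  \cite{PM}. For comparison, we recall that one with its original argument.
  Given $r\in\Lambda$ with $r.\Theta\neq0$ and $tr=0$, put the bead $b-1$ on an
  edge of the theta graph in $r.\Theta$. Keeping only the diagrams whose beads
  multiply to $1$ around every cycle is compatible with the relations and
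  leaves $-r.\Theta$, so this element is not zero. In each term of its image
  under $H$, a hair is adjacent to the bubble containing $r$, which gives a
  factor $2tr=0$. The existence of $r$ is Vogel's theorem, which is neither
  used nor reproved above.

  We do not claim that nine is the first loop degree in which $H$ has a kernel.
\end{Rq}

\end{document}
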